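\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\V}{\textnormal{V}}
\newcommand{\diam}{\textnormal{diam}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\numberwithin{equation}{section}

\title{On locally $n \times n$ grid graphs with large $\mu$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a connected locally $n \times n$ grid graph in which any two vertices at distance two have at least $2(n-1)$ common neighbours. Amarra, Jin and Praeger proved that it has diameter at most $3$ and at most $(n^2+1)(n+1)/2$ vertices, and that the extremal graphs are distance-regular antipodal covers of $K_{n^2+1}$. We give a short, self-contained proof. The vertices split into antipodal classes, and a sphere-packing inequality for a single class leads to the bound, the criterion for equality and the structure of the extremal graphs together. We also recover the classification for $n=5$ without the computer search on which it previously depended.
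\end{abstract}

\maketitle

\section{Introduction}

By a graph we always mean a finite undirected graph without loops or multiple edges.

The \emph{$m \times n$ grid} is the graph $K_m \square K_n$ on the cells of an array with $m$ rows and $n$ columns, two cells being adjacent when they share a row or a column. A graph is \emph{locally $m \times n$ grid} if the neighbours of each vertex induce this graph. The study of such graphs goes back to work of Buekenhout and Hubaut \cite{BH} on locally polar spaces, and for $m=n$ it is part of the theory of extended generalised quadrangles developed by Cameron, Hughes and Pasini \cite{CHP}. Hall \cite{Hall} settled the case $m=3$, and Blokhuis and Brouwer \cite{BB} the case $m=n=4$.

The common neighbours of two vertices at distance two induce a subgraph called a \emph{$\mu$-graph}. In a locally grid graph it is a disjoint union of even cycles \cite{BB}. Quadrangles as $\mu$-graphs lead to the Johnson graphs and their quotients \cite{BB}, and hexagons were studied by Gavrilyuk and Koolen \cite{GK} in connection with bilinear forms graphs. At the other extreme, Amarra, Jin and Praeger \cite{AJP} treated locally $n \times n$ grid graphs in which only the two largest possible orders of $\mu$-graphs are allowed. Our purpose is to give a simpler proof of their main result \cite[Theorem 1.1]{AJP}. It is the following theorem, except that part (3) is a by-product of the present argument. We write $\V(\Gamma)$ for the vertex set of $\Gamma$ and $\diam(\Gamma)$ for its diameter.

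\begin{theorem} \label{thm:main}
Let $\Gamma$ be a connected locally $n \times n$ grid graph, where $n \geq 2$. The order of each $\mu$-graph is one of $4, 6, \ldots, 2n$. If no $\mu$-graph has order less than $2(n-1)$, then the following statements hold.
\begin{enumerate}[(1)]
\item We have $\diam(\Gamma) \leq 3$ and
\[ |\V(\Gamma)| \leq \left\lfloor \frac{(n^2+1)(n+1)}{2} \right\rfloor. \]
\item The bound on $|\V(\Gamma)|$ is attained if and only if every $\mu$-graph has order exactly $2(n-1)$. When this happens, $n$ is odd and $\Gamma$ is a distance-regular antipodal $((n+1)/2)$-cover of $K_{n^2+1}$, of diameter $3$ and with intersection array
\[ \big(n^2,\, (n-1)^2,\, 1;\ 1,\, 2(n-1),\, n^2\big). \]
\item If the bound is not attained, then $|\V(\Gamma)| \leq n^2(n+1)/2$.
\end{enumerate}
\end{theorem}

The proof in \cite{AJP} estimates the intersection numbers layer by layer, by studying distances from vertices to maximal cliques. It then proves the two implications in part (2) separately, and obtains distance-regularity and antipodality from a further count. We establish antipodality first, with no counting, from the fact that a grid is connected. If an antipodal class has $r$ vertices, then
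\[ (n^2+1)\,r \ \leq\ |\V(\Gamma)| \ \leq\ \frac{n^2(n+1)}{2} + r, \]
where the left inequality is the sphere-packing bound. As soon as $|\V(\Gamma)|$ exceeds $n^2(n+1)/2$, divisibility forces equality on both sides, and the two equalities are the content of part (2). Remark \ref{rem:credit} says which ingredients come from earlier work.

The bound is attained for infinitely many $n$, by graphs $\Gamma^{(n)}$ of Godsil and Hensel \cite{GH} which we recall in Construction \ref{con:family}. This is \cite[Theorem 1.2]{AJP}, and we include a brief verification.

\begin{theorem} \label{thm:family}
If $n$ is an odd prime power, then $\Gamma^{(n)}$ is a connected locally $n \times n$ grid graph. Each of its $\mu$-graphs has order $2(n-1)$ and consists of cycles of a single length.
\end{theorem}

For $n=5$, the graphs satisfying the hypothesis of Theorem \ref{thm:main} are described in \cite[Theorem 1.3(1)]{AJP} with the help of a \textsc{Magma} search. We replace the search by a count of dominoes in a $5 \times 5$ array, and so prove the next theorem by hand.

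\begin{theorem} \label{thm:five}
Let $\Gamma$ be a connected locally $5 \times 5$ grid graph with no $\mu$-graph of order less than $8$. Then $\diam(\Gamma)=3$, and one of the following holds.
\begin{enumerate}[(i)]
\item $\Gamma$ has $72$ vertices, has $\mu$-graphs of both orders $8$ and $10$, and is an antipodal double cover of the complement $K_6 \times K_6$ of the $6 \times 6$ grid. Its distance diagram with respect to any vertex is given by Table \ref{tab:72}.
\item $\Gamma$ has $78$ vertices, all its $\mu$-graphs have order $8$, and it is a distance-regular antipodal $3$-cover of $K_{26}$ with intersection array $(25,16,1;1,8,25)$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{c|c|ccccc}
\text{part} & \text{size} & \{x\} & \Gamma(x) & W & \Gamma(x') & \{x'\} \\ \hline
\{x\}      & 1  & 0 & 25 & 0 & 0  & 0 \\
\Gamma(x)  & 25 & 1 & 8  & 8 & 8  & 0 \\
W          & 20 & 0 & 10 & 5 & 10 & 0 \\
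\Gamma(x') & 25 & 0 & 8  & 8 & 8  & 1 \\
\{x'\}     & 1  & 0 & 0  & 0 & 25 & 0
\end{array}
\]
\caption{The number of neighbours that a vertex of each part (row) has in each part (column). Here $x'$ is the antipode of $x$, $\Gamma(x)$ and $\Gamma(x')$ are their neighbourhoods, and $W$ consists of the remaining vertices.}
\label{tab:72}
\end{table}

Both cases occur: for (i) see \cite[Example 9.15(iii)]{CHP} and \cite{Pas}, and for (ii) take $\Gamma^{(5)}$.

Section \ref{sec:prelims} fixes notation and proves one elementary lemma. Theorem \ref{thm:family} is proved in Section \ref{sec:family}, which is not used later. In Section \ref{sec:large} we prove Theorem \ref{thm:main} and then Theorem \ref{thm:five}. The whole proof of Theorem \ref{thm:main} consists of Lemma \ref{lem:basic}, Lemma \ref{lem:classes} and the argument which follows the latter.

\section{Preliminaries} \label{sec:prelims}

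Let $\Gamma$ be a connected graph. We identify a set of vertices with the subgraph it induces. The set of vertices at distance $i$ from $x$ is $\Gamma_i(x)$, its size is $k_i(x)$, and $\Gamma(x) = \Gamma_1(x)$. For $y \in \Gamma_i(x)$, let $b_i(x,y)$ and $c_i(x,y)$ count the neighbours of $y$ in $\Gamma_{i+1}(x)$ and in $\Gamma_{i-1}(x)$ respectively. When $i=2$ we put $\mu(x,y) = \Gamma(x) \cap \Gamma(y)$, a $\mu$-graph of order $c_2(x,y)$. If the numbers $b_i$ and $c_i$ depend only on $i$, then $\Gamma$ is \emph{distance-regular}, with \emph{intersection array} $(b_0, \ldots, b_{D-1}; c_1, \ldots, c_D)$ where $D = \diam(\Gamma)$.

The graph $\Gamma$ is \emph{antipodal} if being equal or at distance $D$ is an equivalence relation. It is an \emph{antipodal $r$-cover} of a graph $\Sigma$ if, in addition, the classes have size $r$ and can be indexed by $\V(\Sigma)$ so that two classes are joined by a perfect matching when their indices are adjacent, and by no edges otherwise.

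The rows and columns of a grid are its \emph{lines}. For $n \geq 2$ the $n \times n$ grid is connected and has valency $2(n-1)$, its $n$-cliques are its $2n$ lines, and a vertex off a line has exactly one neighbour on that line. Hence, if $\Gamma$ is locally $n \times n$ grid, then
\[ b_0 = n^2, \qquad b_1 = n^2 - 1 - 2(n-1) = (n-1)^2, \]
and the $(n+1)$-cliques containing a vertex $y$ are the $2n$ sets $L \cup \{y\}$ with $L$ a line of $\Gamma(y)$. The facts in the next lemma are known; see \cite{BB} and \cite[Lemmas 2.1 and 4.4]{AJP}.

\begin{lemma} \label{lem:basic}
Let $\Gamma$ be a connected locally $n \times n$ grid graph, where $n \geq 2$.
\begin{enumerate}[(1)]
\item A vertex $x$ outside an $(n+1)$-clique $C$ has $0$ or $2$ neighbours in $C$.
\item If $y \in \Gamma_2(x)$, then each line of $\Gamma(y)$ contains $0$ or $2$ vertices of $\mu(x,y)$. For some $m$ with $2 \leq m \leq n$, the graph $\mu(x,y)$ has order $2m$ and meets exactly $m$ rows and $m$ columns of $\Gamma(y)$.
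\item The integer $2|\V(\Gamma)|$ is a multiple of $n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $x$ is adjacent to $w \in C$, then in the grid $\Gamma(w)$ the vertex $x$ is off the line $C \setminus \{w\}$, so it has exactly one neighbour on that line.

(2) For a line $L$ of $\Gamma(y)$, apply (1) to $x$ and $L \cup \{y\}$. This gives the first statement. So the order of $\mu(x,y)$ is twice the number of rows it meets, and also twice the number of columns. Two of its vertices in one row lie in different columns, so $m \geq 2$.

(3) There are $2n|\V(\Gamma)|/(n+1)$ cliques of size $n+1$, and $n$ is coprime to $n+1$.
\end{proof}

\section{A family of examples} \label{sec:family}

The following graphs appear in \cite[Construction 4.1]{GH}; see also \cite[Proposition 12.5.3]{BCN}.

\begin{construction} \label{con:family}
Let $n$ be an odd prime power, put $q = n^2$, and let $R$ be the subgroup of order $2(n-1)$ in $\F_q^*$; it contains $-1$. The vertices of $\Gamma^{(n)}$ are the sets $Ru$ for nonzero $u \in \F_q^2$, and $Ru$ is adjacent to $Rv$ when $\det(u,v) \in R$.
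\end{construction}

\begin{proof}[Proof of Theorem \ref{thm:family}]
We have $R = \F_n^* \cup \F_n^*\iota$ for some $\iota \notin \F_n$. Given $u$, choose $v$ with $\det(u,v) = 1$. The neighbours of $Ru$ are the $q$ vertices $y_\alpha = R(\alpha u + v)$ with $\alpha \in \F_q$. Two of them, $y_\alpha$ and $y_\beta$, are adjacent if and only if $\alpha - \beta \in R$, which means that $\alpha$ and $\beta$ differ in exactly one coordinate with respect to the $\F_n$-basis $\{1,\iota\}$. So $\Gamma^{(n)}$ is locally $n \times n$ grid.

Let $Rw \neq Ru$. If $w = \gamma u$, then $\det(w, \alpha u + v) = \gamma \notin R$, so $Rw$ is adjacent to no $y_\alpha$. Otherwise $\delta = \det(u,w) \neq 0$, and we may take $v = \delta^{-1}w$. Then $Rw$ is adjacent to $y_\alpha$ exactly when $\alpha \in \delta^{-1}R$. Thus vertices with linearly independent representatives are at distance at most $2$, which implies that $\Gamma^{(n)}$ is connected, and every $\mu$-graph has order $|R| = 2(n-1)$. Multiplication by $R$ is transitive on $\delta^{-1}R$ and preserves the relation $\alpha - \beta \in R$, so each $\mu$-graph is vertex-transitive. It has valency $2$ by Lemma \ref{lem:basic}(2), and hence consists of cycles of one length.
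\end{proof}

\section{Graphs with $|\mu| \geq 2(n-1)$} \label{sec:large}

In this section $\Gamma$ is a connected locally $n \times n$ grid graph, with $n \geq 2$, in which no $\mu$-graph has order less than $2(n-1)$. For a vertex $x$ we put
\[ B(x) = \{x\} \cup \Gamma_3(x). \]

\begin{lemma} \label{lem:classes}
We have $\diam(\Gamma) \leq 3$, and any two distinct vertices of $B(x)$ are at distance $3$. The sets $B(x)$ partition $\V(\Gamma)$.
\end{lemma}

\begin{proof}
Let $y \in \Gamma_2(x)$. By Lemma \ref{lem:basic}(2), $\mu(x,y)$ misses at most one row and at most one column of $\Gamma(y)$. A vertex on a line which meets $\mu(x,y)$ is within distance $2$ of $x$, and this accounts for all but at most one vertex of $\Gamma(y)$. Therefore
\begin{equation} \label{eq:b2}
\text{each vertex of $\Gamma_2(x)$ has at most one neighbour in $\Gamma_3(x)$.}
\end{equation}

Now let $z \in \Gamma_3(x)$ and $y \in \Gamma(z) \cap \Gamma_2(x)$. A common neighbour of $y$ and $z$ lies in $\Gamma_2(x)$ or $\Gamma_3(x)$, and \eqref{eq:b2} excludes the latter. So the nonempty set $\Gamma(z) \cap \Gamma_2(x)$ is closed under adjacency in the connected graph $\Gamma(z)$, whence $\Gamma(z) \subseteq \Gamma_2(x)$. It follows that $\Gamma_4(x)$ is empty, that $\Gamma_3(x)$ contains no edge and, by \eqref{eq:b2}, that no two vertices of $\Gamma_3(x)$ have a common neighbour. As $x$ is arbitrary, the first sentence of the lemma is proved. Finally, if $z \in B(x)$ then $B(x) \subseteq B(z)$, and equality holds by symmetry.
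\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The possible orders of $\mu$-graphs are given by Lemma \ref{lem:basic}(2), and the bound on the diameter by Lemma \ref{lem:classes}. Put $v = |\V(\Gamma)|$ and $N = n^2(n+1)/2$, so that the bound in part (1) equals $N + \lfloor (n+1)/2 \rfloor$. Take any vertex $x$ and put $r = |B(x)|$. The number of edges between $\Gamma(x)$ and $\Gamma_2(x)$ is
\begin{equation} \label{eq:edges}
n^2(n-1)^2 = \sum_{y \in \Gamma_2(x)} c_2(x,y) \geq 2(n-1)\,k_2(x),
\end{equation}
so $v = r + n^2 + k_2(x) \leq N + r$. On the other hand, the $r$ sets $\{z\} \cup \Gamma(z)$ with $z \in B(x)$ are pairwise disjoint, by Lemma \ref{lem:classes}. Hence
\begin{equation} \label{eq:squeeze}
(n^2+1)\,r \leq v \leq N + r.
\end{equation}
Equality on the left means that every vertex outside $B(x)$ has exactly one neighbour in $B(x)$. Equality on the right means that $c_2(x,y) = 2(n-1)$ for all $y \in \Gamma_2(x)$. Comparing the two ends of \eqref{eq:squeeze} gives $r \leq (n+1)/2$.

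Suppose that $v \leq N$. Then $v$ is less than the bound in part (1). The right inequality in \eqref{eq:squeeze} is strict, so some $\mu$-graph has order greater than $2(n-1)$. All three parts hold in this case.

Suppose that $v > N$. Both $2v$ and $2N$ are multiples of $n+1$, by Lemma \ref{lem:basic}(3), so
\[ v \geq N + \frac{n+1}{2} \geq N + r \geq v. \]
Thus $r = (n+1)/2$ and $v = N + r = (n^2+1)r$. In particular $n$ is odd, the bound in part (1) is attained, and $\diam(\Gamma) = 3$ because $r > 1$. Moreover both inequalities in \eqref{eq:squeeze} are equalities, whichever vertex $x$ was chosen. The one on the right says that all $\mu$-graphs have order $c_2 = 2(n-1)$. The one on the left says that any two of the $v/r = n^2+1$ classes $B(x)$ are joined by a perfect matching, so $\Gamma$ is an antipodal $r$-cover of $K_{n^2+1}$. A vertex of $\Gamma_2(x)$ has its unique neighbour in $B(x)$ inside $\Gamma_3(x)$, so $b_2 = 1$; and $c_3 = n^2$ because $B(x)$ contains no edge. Together with $b_0 = n^2$, $b_1 = (n-1)^2$ and $c_1 = 1$, this is the stated intersection array.
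\end{proof}

\begin{remark} \label{rem:credit}
Statement \eqref{eq:b2}, the count \eqref{eq:edges} and the use of Lemma \ref{lem:basic}(3) all occur in \cite{AJP}, which builds on \cite{BB}. The left inequality in \eqref{eq:squeeze} is numerically the estimate $n^2k_3(x) \leq k_2(x)$ contained in \cite[Lemma 4.6]{AJP}. We obtain it instead as the sphere-packing bound for the code $B(x)$, for which equality means that the code is perfect \cite{Biggs}; this is what makes the structure of the extremal graphs immediate. Spreading a property through a connected neighbourhood, as in Lemma \ref{lem:classes}, is a standard device. For distance-regular graphs, the link between $b_2 = 1$ and antipodality is the subject of a paper of Araya, Hiraki and Juri\v{s}i\'c \cite{AHJ}, whose results we do not use.
\end{remark}

\subsection{The subcase $n = 5$}

From now on $n=5$. The next lemma is \cite[Lemma 6.7(1)]{AJP}, the step that was checked there by computer. Observations (a) and (b) in its proof correspond to \cite[Lemma 5.1]{AJP}, which extends an argument in \cite{BB}.

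\begin{lemma} \label{lem:domino}
For every vertex $x$, the set $\Gamma_2(x)$ contains no $6$-clique.
\end{lemma}

\begin{proof}
Suppose that $C \subseteq \Gamma_2(x)$ is a $6$-clique. Give each vertex $u$ of the grid $\Gamma(x)$ the \emph{label} $\Gamma(u) \cap C$. By Lemma \ref{lem:basic}(1) a label is either empty or a pair. We make two observations.
\begin{enumerate}[(a)]
\item \emph{Each $a \in C$ belongs to the labels of exactly $8$ vertices, of which $0$ or $2$ lie on each line.} These vertices form $\mu(x,a)$, which misses the line $C \setminus \{a\}$ of $\Gamma(a)$ and so cannot have order $10$. The claim follows from Lemma \ref{lem:basic}(2).
\item \emph{A pair $\{a,b\} \subseteq C$ labels either no vertex or exactly two, and these two are adjacent.} Let $L$ be the line of $\Gamma(a)$ through $b$ other than $C \setminus \{a\}$. The vertices with label $\{a,b\}$ are the neighbours of $x$ in the $6$-clique $L \cup \{a\}$, so Lemma \ref{lem:basic}(1) applies.
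\end{enumerate}
Call two vertices with the same nonempty label a \emph{domino}; it is \emph{horizontal} if it lies in a row and \emph{vertical} if it lies in a column. By (a), exactly $6 \cdot 8/2 = 24$ vertices have nonempty labels. So there are $12$ dominoes and one further vertex $w$. The $12$ labels are the edges of a graph of valency $4$ on $C$, which must be the octahedron.

By (a), the nonempty labels along a line, taken with multiplicity, are the edges of vertex-disjoint cycles on $C$, and the dominoes in the line correspond to the cycles of length $2$. Each of the eight lines avoiding $w$ therefore carries either a pentagon, or one domino and a triangle disjoint from its label. Each of the two lines through $w$ contains at most two dominoes. Since $8 \cdot 1 + 2 \cdot 2 = 12$, every line avoiding $w$ carries a domino and a triangle, and each line through $w$ consists of $w$ and two dominoes. Consequently:
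\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item \emph{A row meeting a vertical domino avoids $w$, and the edges of its triangle are precisely the labels of the vertical dominoes it meets. The same holds for columns and horizontal dominoes.}
\end{enumerate}

By (c), each edge of the triangle of a row also lies in the triangle of a second row. If the four rows avoiding $w$ had four different triangles, then these would form a set of faces of the octahedron containing, with each face, the three faces adjacent to it. Such a set contains all eight faces, which is absurd. So two rows $M$ and $M'$ have the same triangle $T$.

The edges of $T$ label three vertical dominoes inside $M \cup M'$. Hence the horizontal dominoes of $M$ and $M'$ both occupy the remaining two columns. Their labels are distinct pairs in the $3$-set $C \setminus T$, so by (c) the triangle of either of these columns is $C \setminus T$. Thus every pair in $C \setminus T$ labels a horizontal domino, while every pair in $T$ labels a domino inside $M \cup M'$. By (c), none of these pairs is an edge of the triangle of a third row. But any triangle on $C$ has two vertices in $T$ or two in $C \setminus T$. This contradiction proves the lemma.
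\end{proof}

The last two paragraphs of the next proof follow the treatment in \cite[Section 6]{AJP}.

\begin{proof}[Proof of Theorem \ref{thm:five}]
Let $y \in \Gamma_2(x)$. If $c_2(x,y) = 10$, then $\mu(x,y)$ meets every line of $\Gamma(y)$, so $y$ has no neighbour in $\Gamma_3(x)$. If $c_2(x,y) = 8$, then $\mu(x,y)$ misses some line $L$. The $6$-clique $L \cup \{y\}$ lies in $\Gamma_2(x) \cup \Gamma_3(x)$, and it meets $\Gamma_3(x)$ by Lemma \ref{lem:domino}. Therefore
\begin{equation} \label{eq:eight}
c_2(x,y) = 8 \quad\text{if and only if}\quad \text{$y$ has a neighbour in $\Gamma_3(x)$.}
\end{equation}
Put $r = |B(x)|$. By Lemma \ref{lem:classes} there are exactly $25(r-1)$ such vertices $y$, so the equality in \eqref{eq:edges} reads $400 = 10\,k_2(x) - 50(r-1)$. Hence
\[ |\V(\Gamma)| = r + 25 + k_2(x) = 60 + 6r. \]
In particular $r$ does not depend on $x$, and $r \leq 3$ by Theorem \ref{thm:main}(1). If $r = 3$, then Theorem \ref{thm:main}(2) gives case (ii).

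If $r = 1$, then $\Gamma$ has $66$ vertices and diameter $2$, and all $\mu$-graphs have order $10$. Its adjacency matrix satisfies $A^2 = 25I + 8A + 10(J-I-A)$, where $J$ is the all-ones matrix. The eigenvalues on the complement of the all-ones vector are thus $3$ and $-5$, say with multiplicities $f$ and $65-f$. Taking the trace gives $8f = 300$, which is impossible.

Finally let $r = 2$, so that $|\V(\Gamma)| = 72$ and $\diam(\Gamma) = 3$, and write $B(x) = \{x,x'\}$. By \eqref{eq:eight}, $y$ is adjacent to $x'$ exactly when $x$ and $y$ are at distance two with $8$ common neighbours. This condition is symmetric in $x$ and $y$, so $x \mapsto x'$ is an automorphism, and $\Gamma$ is an antipodal double cover of a graph $\Sigma$ with $36$ vertices and valency $25$. A vertex of $\Gamma(x)$ has $8$ neighbours in each of $\Gamma(x)$ and $\Gamma(x')$. By \eqref{eq:eight}, each of the $20$ vertices adjacent or equal to neither $x$ nor $x'$ has $10$ neighbours in each of these sets. As $\Gamma$ has valency $25$, Table \ref{tab:72} follows. In $\Sigma$, two distinct classes $B(x)$ and $B(y)$ have $|\Gamma(x) \cap \Gamma(y)| + |\Gamma(x') \cap \Gamma(y)|$ common neighbours, which is $16$ if they are adjacent and $20$ if not. So the complement of $\Sigma$ is strongly regular with parameters $(36,10,4,2)$. By Shrikhande's theorem \cite{Shr}, a strongly regular graph with parameters $(m^2, 2(m-1), m-2, 2)$ and $m \neq 4$ is the $m \times m$ grid. Hence $\Sigma \cong K_6 \times K_6$, and case (i) holds.
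\end{proof}

\end{document}
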